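# Sharp approximation rates for hidden Markov models and minimaxity of the misspecified MLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oracle inequalities for misspecified hidden Markov models compare an estimator with the best $K$-state approximation of the true process. We determine the error of this approximation up to constant factors, in the worst case over processes that forget their past exponentially fast: $K$ hidden states are as accurate as $K^2$ observed contexts. With $q$ letters and forgetting rate $\rho$, the Kullback-Leibler error is of order $K^{-4\alpha}$, where $\alpha=\log(1/\rho)/\log q$, whereas the Markov approximation gives $K^{-2\alpha}$. The theorem also covers continuous observations. We deduce that a penalized maximum likelihood estimator is adaptive and minimax over these processes although its model is misspecified. This holds up to a logarithmic factor for finite alphabets, and up to a constant for observations in a cube.

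## 1. Introduction

Let $(Y_1,\dots,Y_n)$ be a segment of a stationary process with unknown law $P$. A common way to describe such data is to fit a hidden Markov model (HMM) with the maximum likelihood estimator (MLE), and to let a penalty choose the number $K$ of hidden states. In most applications $P$ is not believed to be a finite state HMM. The method is justified by the density of these models among stationary processes (Künsch et al., 1995), so that the bias vanishes as $K$ grows. This paper determines how fast it vanishes, and whether the resulting estimator is optimal.

Lehéricy (2021) proved an oracle inequality for mixing processes that forget their past exponentially fast. Up to logarithmic factors, the penalized MLE achieves the best tradeoff between the approximation error and the number of parameters divided by $n$. Aubert et al. (2024) obtained more general inequalities by martingale methods. Such results give a rate only once the approximation error is bounded, and Lehéricy does this when $P$ is itself a finite state HMM. The sharp prediction bounds of Han et al. (2024) also concern the well-specified case.

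The problem of finding the best $K$-state approximation of a stationary process was studied by Finesso et al. (2010) from an algorithmic point of view. To our knowledge, the only general rate available comes from Markov approximations, in which the state stores the last few observations; see for instance Bressaud et al. (1999), Garivier and Lerasle (2011) and Talata (2013). For particular sources, hidden states are known to be much more economical than states computed from the past (see Marzen and Crutchfield, 2017). We know of no such gain valid for all forgetting processes.

Let us describe our results for an alphabet of $q$ letters. Suppose that observations more than $\ell$ steps in the past change the conditional log-probabilities by $O(\rho^\ell)$, and set $\alpha=\log(1/\rho)/\log q$. The Markov approximation with $K$ states has error $O(K^{-2\alpha})$. Since a $K$-state HMM has about $K^2$ parameters, this bound leads at best to the rate $n^{-\alpha/(\alpha+1)}$, which is polynomially slower than the minimax rate $n^{-2\alpha/(2\alpha+1)}$.

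Our main result is that the true exponent is twice as large:
$$\sup_P\ \inf_{\theta\text{ with }K\text{ states}}\mathbf K(P,\theta)\asymp K^{-4\alpha},$$
where $\mathbf K$ is the Kullback-Leibler divergence rate. No logarithmic factor is lost, and the upper bound comes from a uniform approximation of the conditional probabilities. The gain requires the states to be hidden: if the state is updated deterministically from the observations, the worst-case error is at least of order $(K\log K)^{-2\alpha}$. As a consequence, the penalized MLE attains the minimax rate up to a logarithmic factor, with $O(n^{1/(4\alpha+2)})$ states on average. Both results extend to continuous observations.

The construction lets the hidden chain store future observations. Most of the time, it stores the last $s\approx\log_qK$ letters. Occasionally it draws up to about $s$ future letters in one transition, and then emits them one by one. That transition connects a past word to a future word, so its probability can encode a dependence of range $2s$. Such transitions are needed with frequency $\rho^s$. They therefore interfere with each other with frequency $\rho^{2s}$, which is the accuracy we aim for.

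Representing a weak dependence by a rare strong one is the idea behind the decompositions of Kalikow (1990) and Comets et al. (2002). Tabulating a function along two half-words recalls the circuit synthesis of Shannon (1949). Our lower bound uses the sign-pattern counting of Warren (1968) and Alon et al. (1985).

Section 2 sets up the framework, Section 3 states the results and Section 4 discusses open questions. Section 5 proves the approximation theorem. The lower bounds are proved in Appendix A and the risk bound in Appendix B.

## 2. Notations and assumptions

We write $[K]=\{1,\dots,K\}$, $x^+=\max(x,0)$ and $y_a^b=(y_a,\dots,y_b)$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the parameters $\rho$ and $C_*$ of Section 2.3, as do the constants implicit in $\asymp$.

### 2.1 Hidden Markov models

The observations take values in a Polish space $\mathcal Y$ with a Borel probability measure $\lambda$. A $K$-state HMM $\theta=(\pi,\mathbf Q,\gamma)$ consists of an initial distribution $\pi$ and a transition matrix $\mathbf Q$ for a hidden chain $(X_t)$ on $[K]$, together with emission densities $(\gamma_x)_{x\in[K]}$ with respect to $\lambda$. The density of the observations is
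$$p_\theta(y_1^n)=\sum_{x_1^n}\pi(x_1)\gamma_{x_1}(y_1)\prod_{t=2}^n\mathbf Q(x_{t-1},x_t)\gamma_{x_t}(y_t).$$
Let $\mathcal H_K$ be the set of all such parameters. Models with fewer states are embedded in $\mathcal H_K$ by adding unreachable states with emission density $1$.

Write $p^*$ for the finite-dimensional densities of the true law $P$. Our losses are
$$\mathbf K_n(P,\theta)=\frac1n\,\mathbb E_P\log\frac{p^*(Y_1^n)}{p_\theta(Y_1^n)},\qquad \mathbf K(P,\theta)=\limsup_{n\to\infty}\mathbf K_n(P,\theta).$$
The second is the loss used by Lehéricy (2021). We define $\mathbf K_n(P,p)$ in the same way for any density $p$ on $\mathcal Y^n$.

### 2.2 Contexts

Fix measurable partitions $\mathcal P_0=\{\mathcal Y\},\mathcal P_1,\mathcal P_2,\dots$, each refining or equal to the previous one. We assume that $\mathcal P_i$ has $m_i$ cells of measure $1/m_i$, and that $m_1\ge2$.

The *context of depth $\ell$ at time $t$* of a sequence $y$, denoted by $\xi_\ell(t)$, records the cell of $y_{t-j}$ in $\mathcal P_{\ell-j}$ for $0\le j<\ell$. Older observations are thus recorded more coarsely. The context $\xi_\ell(t)$ determines $\xi_d(t)$ for $d\le\ell$, and
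$$\xi_{\ell+1}(t+1)=\big(\xi_\ell(t),\ \text{cell of }y_{t+1}\text{ in }\mathcal P_{\ell+1}\big).\tag{1}$$
There are $N_\ell=m_1\cdots m_\ell$ contexts of depth $\ell$, with $N_0=1$. Note that $N_{\ell+1}\ge2N_\ell$ and $N_{k+\ell}\ge N_kN_\ell$. For $x\ge1$, let
$$D(x)=\max\{\ell:N_\ell\le x\}.$$
This is the largest depth that can be stored in $x$ states.

### 2.3 Assumption on the true distribution

Let $\rho\in(0,1)$ and $C_*>0$. The class $\mathcal F=\mathcal F(\rho,C_*)$ consists of the laws of stationary processes $(Y_t)_{t\in\mathbb Z}$ that have a positive conditional density $g(y_0\mid y_{-\infty}^{-1})$ with the following property.

**[Aforget]** For every $\ell\ge0$, if $y$ and $y'$ have the same context of depth $\ell$ at time $0$, then
$$\big|\log g(y_0\mid y_{-\infty}^{-1})-\log g(y'_0\mid {y'}_{-\infty}^{-1})\big|\le C_*\rho^\ell .$$

Taking $\ell=0$ gives $e^{-C_*}\le g\le e^{C_*}$. Changing $y_{-\infty}^0$ does not change $\xi_t(t)$. Summing [Aforget] over $t$ and averaging over one of the two pasts therefore gives
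$$\kappa^{-1}\le\frac{p^*(y_1^m\mid y_{-\infty}^0)}{p^*(y_1^m)}\le\kappa,\qquad \kappa:=e^{C_*/(1-\rho)}.\tag{2}$$

**Finite alphabets.** Let $|\mathcal Y|=q$, let $\lambda$ be uniform and let $\mathcal P_i$ be the partition into singletons for all $i\ge1$. Then $N_\ell=q^\ell$ and $\rho^{D(x)}\asymp x^{-\alpha}$. For processes with full support, [Aforget] is assumption [A⋆forget] of Lehéricy (2021), up to the value of the constant. It holds for all equilibrium states of Hölder potentials on the full shift, and for the HMMs with compact state space in Lemma 1 of that paper.

**Continuous observations.** Let $\mathcal Y=[0,1)^d$ with Lebesgue measure and let $\beta\in(0,1]$. Take for $\mathcal P_i$ the dyadic cubes of side $2^{-\lceil i\log_2(1/\rho)/\beta\rceil}$. Then $\mathcal F$ contains every stationary process for which the left-hand side of [Aforget] is at most
$$C_*\sup_{j\ge0}\rho^j\|y_{-j}-y'_{-j}\|_\infty^\beta\quad\text{for all }y,y'.$$
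Here $\rho^{2D(x)}=\exp\big(-(1+o(1))\sqrt{\Gamma\log x}\big)$, with $\Gamma=8\beta\log(1/\rho)/d$.

### 2.4 The model selection estimator

For $K\le n$, let $S_{K,n}$ be the set of $\theta\in\mathcal H_K$ such that:

- all entries of $\pi$ and $\mathbf Q$ are at least $1/(Kn)$;
- each $\gamma_x$ is at least $1/n$, and is constant on the cells of the finest partition $\mathcal P_i$ that has at most $K$ cells.

No other structure is imposed on the transition matrix. The estimator is
$$(\hat K,\hat\theta)\in\underset{K\le n,\ \theta\in S_{K,n}}{\arg\max}\left\{\frac1n\log p_\theta(Y_1^n)-\frac{K^2(\log n)^2}{n}\right\}.$$
It depends on the partitions, but not on the parameters $\rho$ and $C_*$ of [Aforget].

## 3. Main results

### 3.1 Approximation by hidden Markov models

Storing the context in the state reproduces $g$ to within $O(\rho^{D(K)})$. The following theorem replaces $K$ by $K^2$.

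**Theorem 1 (Approximation).** *For every $P\in\mathcal F$ and $K\ge1$, there exists $\theta\in\mathcal H_K$ such that, for all $t\ge1$ and $y\in\mathcal Y^{\mathbb Z}$,*
$$\big|\log p_\theta(y_t\mid y_1^{t-1})-\log g(y_t\mid y_{-\infty}^{t-1})\big|\le C\big(\rho^{D(K^2)}+\rho^t\big).\tag{3}$$
*Its emission densities are constant on the cells of some $\mathcal P_i$ with $m_i\le K$. Moreover, for all $n$,*
$$n\mathbf K_n(P,\theta)\le\log\mathbb E_P\frac{p^*(Y_1^n)}{p_\theta(Y_1^n)}\le C\big(n\rho^{2D(K^2)}+1\big).\tag{4}$$

The proof is in Section 5. The bound cannot be improved, even with arbitrary emission densities.

On a finite alphabet, call a model a *deterministic $K$-state predictor* if $p(y_t\mid y_1^{t-1})=f(y_t\mid x_{t-1})$, where $x_0\in[K]$ is fixed and $x_t=\varphi(x_{t-1},y_t)\in[K]$.

**Theorem 2 (Optimality).** *Let $K\ge1$.*

1. *There exists $P\in\mathcal F$ such that $\liminf_n\mathbf K_n(P,\theta)\ge c\rho^{2D(K^2)}$ for every $\theta\in\mathcal H_K$.*
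2. *On a finite alphabet, there exists $P\in\mathcal F$ such that $\liminf_n\mathbf K_n(P,p)\ge c\,(K\log(3K))^{-2\alpha}$ for every deterministic $K$-state predictor $p$.*

The proof is in Section A.2. The two theorems together give the exact order of the approximation error.

**Corollary 3.** *For all $K\ge1$,*
$$\sup_{P\in\mathcal F}\ \inf_{\theta\in\mathcal H_K}\mathbf K(P,\theta)\asymp\rho^{2D(K^2)}.$$
*On a finite alphabet this is of order $K^{-4\alpha}$, with constants that do not depend on the size of the alphabet.*

### 3.2 Minimax adaptive estimation

For $x\ge1$, define
$$\ell_x=\min\{\ell\ge1:N_\ell\ge x\rho^{2\ell}\},\qquad\varepsilon(x)=\rho^{2\ell_x}.$$

**Theorem 4 (Minimax rates).** *There exists $n_0$, depending only on $\rho$ and $C_*$, such that for all $n\ge n_0$,*
$$\sup_{P\in\mathcal F}\mathbb E_P\left[\mathbf K(P,\hat\theta)+\mathbf K_n(P,\hat\theta)+\frac{\hat K^2(\log n)^2}{n}\right]\le C\,\varepsilon\!\left(\frac n{(\log n)^2}\right).\tag{5}$$
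*Conversely, every estimator $\hat p$ of the density on $\mathcal Y^n$, computed from $Y_1^n$, satisfies*
$$\sup_{P\in\mathcal F}\mathbb E_P\,\mathbf K_n(P,\hat p)\ge c\,\varepsilon(n).\tag{6}$$

Inequality (5) is proved in Appendix B and (6) in Section A.3.

On a finite alphabet, $\varepsilon(n)\asymp n^{-2\alpha/(2\alpha+1)}$. The estimator is then minimax up to the factor $(\log n)^{4\alpha/(2\alpha+1)}$.

In the continuous example, $\ell:=\ell_{n/(\log n)^2}$ is of order $\sqrt{\log n}$, so that $m_{\ell+1}\ge(\log n)^2$ for large $n$. Hence $\ell_n\le\ell+1$, and (5) and (6) match up to a constant factor.

The lower bound has to be stated for $\mathbf K_n$. Indeed, a mixture over a countable dense family of models has divergence rate zero without using any data. For our estimator the two losses differ by at most $3(\log n)/n$, by (13) below.

Theorem 4 does not follow from Theorem 1 and the oracle inequality of Lehéricy (2021). The models of that paper require every transition probability to be within a logarithmic factor of $1/K$, which excludes our approximations. We therefore prove the risk bound directly.

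## 4. Perspectives

Our lower bounds are worst-case statements, and the process in Theorem 2 depends on $K$. For a fixed process, rare contexts matter less, and one expects the exponent to involve its entropy. In the continuous example, the lower bounds concern $\mathcal F$ and not the smaller Hölder ball that it contains.

It would be interesting to remove the logarithmic factor in (5) for finite alphabets, and to treat smoothness $\beta>1$. Finally, Theorem 4 concerns a global maximizer of the likelihood. We do not know whether the EM algorithm finds models that use their states as efficiently.

## 5. Proof of the approximation theorem (Theorem 1)

### 5.1 Overview of the proof

**Choice of the depths.** For $K\ge4$, let $s=D(K/4)$. Since $N_{2s+6}\ge16N_{s+1}^2>K^2$, we have $D(K^2)\le2s+5$.

Let $s_0\ge4$ be a constant chosen below. If $K<4$ or $s<s_0$, then $D(K^2)$ is bounded and (3) holds with $p_\theta\equiv1$. Assume from now on that $s\ge s_0$. Let $L$ be the largest integer in $[s,2s]$ such that
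$$R:=m_sm_{s+1}\cdots m_L\le K/18.$$
It exists because $m_s\le K/(4N_{s-1})\le K/32$. If $L<2s$, then $N_{L+1}>KN_{s-1}/18$, so that
$$N_{L+3}\ge N_{L+1}m_sm_{s+1}>KN_{s+1}/18>K^2/72,$$
and $N_{L+10}>K^2$. In all cases,
$$L\ge D(K^2)-9.\tag{7}$$
Set $J=L-s\le s$.

**Kernels.** Let $g_\ell$ be the conditional expectation of $g$ given $\xi_\ell(0)$, under the product of copies of $\lambda$, and let $g_\infty=g$. Each $g_\ell$ is a conditional density of $y_0$ with values in $[e^{-C_*},e^{C_*}]$. By [Aforget], for $d\le\ell\le\infty$,
$$|\log g_\ell-\log g_d|\le C_*\rho^d,\qquad|g_\ell-g_d|\le C_*e^{C_*}\rho^d.\tag{8}$$
For $1\le j\le J$, define
$$\Delta_j=g_{s+j}-g_{s+j-1},\qquad\omega_j=2C_*e^{2C_*}\rho^{s+j-1},\qquad h_j=g_s+\frac{\Delta_j}{\omega_j}.$$
The function $\Delta_j$ integrates to zero in $y_0$, and $|\Delta_j|/\omega_j\le g_s/2$ by (8). Hence $h_j$ is a conditional density. It depends only on the context of depth $s+j$, and $\frac12g_s\le h_j\le\frac32g_s$.

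Let $\omega_0=1-\sum_{j\ge1}\omega_j$. Since $1-\omega_0\le C\rho^s$, we can choose $s_0$ so that $\omega_0^{2s+1}\ge1/2$ whenever $s\ge s_0$.

**The approximating process.** A *block of type $0$* is the single kernel $g_s$. For $1\le j\le J$, let
$$\mu_j=J-\lceil j/2\rceil\in[0,s-1].$$
A *block of type $j$* is the following list of $\tau_j=j+1+s-\mu_j$ kernels:
$$(k_{j,0},\dots,k_{j,\tau_j-1})=(\underbrace{g_s,\dots,g_s}_{j\text{ times}},\ h_j,\ g_{\mu_j+1},g_{\mu_j+2},\dots,g_s).$$
After using $h_j$, the block keeps only a context of depth $\mu_j$ and then rebuilds its memory. This frees the states needed to store future observations.

Fix an arbitrary past $z_{-\infty}^0$. Draw independent types with probabilities $(\omega_j)_{0\le j\le J}$ and concatenate the corresponding blocks. For $t\ge1$, draw $Y_t$ from the $t$-th kernel of this list, given $(z_{-\infty}^0,Y_1^{t-1})$. The next two lemmas describe the resulting process.

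**Lemma 5 (Number of states).** *This process is an HMM $\theta$ with at most $2N_s+9R\le K$ states. Its emission densities are constant on the cells of $\mathcal P_L$.*

**Lemma 6 (Conditional densities).** *For all $t\ge1$ and $y\in\mathcal Y^{\mathbb Z}$,*
$$\big|p_\theta(y_t\mid y_1^{t-1})-g(y_t\mid y_{-\infty}^{t-1})\big|\le C(\rho^L+\rho^t).$$

**Conclusion.** The conditional density $p_\theta(\cdot\mid y_1^{t-1})$ is a mixture of the kernels above, so it is at least $e^{-C_*}/2$. Lemma 6 and (7) then give (3), and $m_L\le R\le K$.

Whenever (3) holds, including in the case $p_\theta\equiv1$,
$$\mathbb E_P\left[\frac{g(Y_t\mid Y_{-\infty}^{t-1})}{p_\theta(Y_t\mid Y_1^{t-1})}\,\middle|\,Y_{-\infty}^{t-1}\right]=1+\int\frac{(g-p_\theta)^2}{p_\theta}\,d\lambda\le1+C\big(\rho^{2D(K^2)}+\rho^{2t}\big).$$
Multiplying these bounds over $t\le n$ and using (2) gives the second inequality in (4). The first is Jensen's inequality. ∎

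### 5.2 Proofs

#### 5.2.1 Proof of Lemma 5

We use two kinds of hidden states, described here by their meaning at time $t$.

- An *ordinary state* is a pair $(d,\xi)$ with $1\le d\le s$ and $\xi=\xi_d(t)$. It emits from $\lambda$ conditioned on the most recent cell of $\xi$.
- A *look-ahead state* is a tuple $(j,r,B_0^r,\xi)$ with $1\le j\le J$, $0\le r\le j$ and $B_i\in\mathcal P_{s+j-r+i}$. It means that $h_j$ is used at time $t+r$, that $Y_{t+i}\in B_i$ for $0\le i\le r$, and that $\xi$ is the context of depth $(\mu_j-r-1)^+$ at time $t-1$. It emits from $\lambda$ conditioned on $B_0$.

The transitions are as follows.

**(a)** From $(d,\xi)$ with $d<s$, draw $B\in\mathcal P_{d+1}$ with probability $\lambda(B)g_{d+1}(B\mid\xi)$ and move to $(d+1,(\xi,B))$. This rule also makes sense for $d=0$.

**(b)** From $(s,\xi)$, let $\xi'$ be the reduction of $\xi$ to depth $s-1$, and draw $j$ with probability $\omega_j$. If $j=0$, apply (a) to $(s-1,\xi')$. If $j\ge1$, draw cells $B_i\in\mathcal P_{s+i}$, $0\le i\le j$, with joint probability
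$$\prod_{i=0}^j\lambda(B_i)\,k_{j,i}(B_i\mid\xi',B_0^{i-1}).$$
This is well defined: by (1), $(\xi',B_0^i)$ is a context of depth $s+i$, and $k_{j,i}$ is a function of that context. Then move to $(j,j,B_0^j,\xi'')$, where $\xi''$ is the reduction of $\xi$ to depth $(\mu_j-j-1)^+$.

**(c)** From $(j,r,B_0^r,\xi)$, compute from $\xi$ and $B_0$ the context $\xi'$ of depth $(\mu_j-r)^+$ at the current time. This is possible by (1), because $s+j-r\ge s>\mu_j$. If $r\ge1$, move to $(j,r-1,B_1^r,\xi')$. If $r=0$, apply (a) to $(\mu_j,\xi')$.

The initial distribution is obtained by applying (b) to the context of depth $s$ of $z_{-\infty}^0$.

Each block ends in the state $(s,\xi_s(t))$. Within a block, every factor $\lambda(B)$ in a transition probability cancels the normalization of the corresponding emission density $\mathbf 1_B/\lambda(B)$. Thus, given its type and everything before it, the observations of a block have as density the product of its kernels. This HMM therefore generates the required process.

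It remains to count the states. There are at most $\sum_{d\le s}N_d\le2N_s$ ordinary states. For given $(j,r)$, the number of look-ahead states is
$$m_{s+j-r}\cdots m_{s+j}\cdot N_{(\mu_j-r-1)^+}.$$
This is a product of $\nu=\max(r+1,\mu_j)\le J+1$ factors $m_i$. The first $r+1$ have distinct indices in $[s,L]$. The others are at most $m_s$, so they can be bounded by distinct unused factors of $R=m_s\cdots m_L$. Each of the remaining $J+1-\nu$ factors of $R$ is at least $2$. The number is therefore at most
$$R\,2^{\nu-J-1}\le R\big(2^{r-J}+2^{-\lceil j/2\rceil-1}\big).$$
Summing over $1\le j\le J$ and $0\le r\le j$ gives at most
$$R\Big(\sum_{i\ge0}(i+1)2^{-i}+\sum_{j\ge1}(j+1)2^{-\lceil j/2\rceil-1}\Big)=R\big(4+\tfrac92\big)\le9R.\qquad∎$$

#### 5.2.2 Proof of Lemma 6

Since $\tau_j\le2j+1+s-J$, we have $\tau_j\le2s+1$ and
$$\eta:=\sum_{j=1}^J\tau_j\omega_j\le C(1+s-J)\rho^s\le C\rho^J.\tag{9}$$

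Fix $y_1^\infty$. For a kernel $k$, write $k(t)$ for its value at time $t$ along $(z_{-\infty}^0,y_1^\infty)$. For a block of type $j\ge1$ starting at time $i+1$, and for $0\le u\le\tau_j$, let
$$w_j(i,u)=\prod_{v=0}^{u-1}\frac{k_{j,v}(i+1+v)}{g_s(i+1+v)}.$$
By (8) and $h_j\le\frac32g_s$, we have $w_j(i,u)\le2\kappa$. Also $w_j(i,j)=1$, because the first $j$ kernels of the block equal $g_s$.

Let $\bar a_t=p_\theta(y_1^t)/\prod_{v=1}^tg_s(v)$, and let $a_t$ be the contribution to $\bar a_t$ of the event that a block ends at time $t$. Set $a_0=\bar a_0=1$. Decomposing according to the last block gives, for $t\ge1$,
$$a_t=\omega_0a_{t-1}+\sum_{j\ge1}\omega_ja_{t-\tau_j}w_j(t-\tau_j,\tau_j),$$
$$\bar a_t=a_t+\sum_{j\ge1}\sum_{u=1}^{\tau_j-1}\omega_ja_{t-u}w_j(t-u,u).$$
Here and below, terms with a negative time index are omitted.

The first equation gives $a_t\ge\omega_0a_{t-1}$, hence $a_{t-u}\le2a_t$ for $0\le u\le2s+1$. Inserting this in both equations yields
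$$\omega_0\le\frac{a_t}{a_{t-1}}\le1+4\kappa\eta,\qquad1\le\frac{\bar a_t}{a_t}\le1+4\kappa\eta.$$
For $j\le\min(J,t)$, the ratio $a_{t-j}/\bar a_t$ thus lies between $(1+4\kappa\eta)^{-j-1}$ and $\omega_0^{-j}\le1+2j\eta$. Therefore
$$\left|\frac{a_{t-j}}{\bar a_t}-1\right|\le4\kappa(j+1)\eta.\tag{10}$$

Given $y_1^t$, the probability that time $t+1$ is at position $u$ of a block of type $j\ge1$ equals $\omega_ja_{t-u}w_j(t-u,u)/\bar a_t$. At position $u=j$, the factor $\omega_j$ cancels the one in $h_j-g_s=\Delta_j/\omega_j$. With all kernels evaluated at time $t+1$, we obtain for $t\ge0$
$$p_\theta(y_{t+1}\mid y_1^t)=g_s+\sum_{j=1}^{\min(J,t)}\frac{a_{t-j}}{\bar a_t}\Delta_j+\sum_{j=1}^J\sum_{u=j+1}^{\tau_j-1}\frac{\omega_ja_{t-u}w_j(t-u,u)}{\bar a_t}\,(g_{\mu_j+u-j}-g_s).$$

By (8), the absolute value of the double sum is at most
$$C\sum_{j}\omega_j\rho^{\mu_j}\le C\rho^{s+J}\sum_{j\ge1}\rho^{\lfloor j/2\rfloor}\le C\rho^L.$$
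By (9) and (10), replacing $a_{t-j}/\bar a_t$ by $1$ in the first sum costs at most
$$C\eta\sum_{j\ge1}(j+1)\rho^{s+j}\le C\rho^L.$$
What remains telescopes to $g_{s+\min(J,t)}(t+1)$, which is within $C(\rho^L+\rho^{t+1})$ of $g(t+1)$. Finally, by [Aforget], replacing $z_{-\infty}^0$ by $y_{-\infty}^0$ changes $g(t+1)$ by at most $C\rho^{t+1}$. ∎

## Appendix A. Proofs of the lower bounds

### A.1 A family of test processes

Fix $\ell\ge1$ and let $\delta=\min(1/2,C_*/4)\rho^\ell$. Form $\lfloor m_\ell/2\rfloor$ disjoint pairs $(B^+,B^-)$ of cells of $\mathcal P_\ell$. Let $I$ be the set of triples $i=(\xi,B^+,B^-)$ made of a context of depth $\ell-1$ and one of these pairs. Then $|I|\ge N_\ell/3$.

For $\sigma\in\{-1,1\}^I$, set
$$g_\sigma(y_0\mid y_{-\infty}^{-1})=1\pm\delta\sigma_i\quad\text{if }\xi_{\ell-1}(-1)=\xi\text{ and }y_0\in B^\pm,$$
and set $g_\sigma=1$ on the unpaired cell, if there is one. This kernel defines a Markov chain of order $\ell-1$ that satisfies Doeblin's condition. Let $P_\sigma$ be its stationary law.

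The function $\log g_\sigma$ depends only on $\xi_\ell(0)$ and has oscillation at most $4\delta\le C_*\rho^\ell$, so $P_\sigma\in\mathcal F$. Given any past, the density of the next $k\le\ell$ observations lies in $[c_1,1/c_1]$, where $c_1=\exp(-\sup_j j\rho^j)$.

For $t\ge\ell$, define a random sequence $W_1^t$ as follows. Draw $W_1^{t-\ell}$ from $P_\sigma$ and, independently, draw $i=(\xi,B^+,B^-)$ uniformly in $I$. Then draw $W_{t-\ell+1}^t$ from $\lambda^{\otimes\ell}$ conditioned on the context $(\xi,B^+)$. For a density $p$ on $\mathcal Y^n$ and $t\le n$, let
$$e_t(\sigma,p)=\mathbb P\Big(\operatorname{sign}\big(p(W_t\mid W_1^{t-1})-1\big)\ne\sigma_i\Big).$$
We may assume throughout that $p>0$ almost everywhere, since the loss is infinite otherwise.

**Lemma 7.** *We have $n\mathbf K_n(P_\sigma,p)\ge c\rho^{2\ell}\sum_{t=\ell}^ne_t(\sigma,p)$.*

*Proof.* Use the chain rule, and bound each conditional divergence from below by the squared Hellinger distance:
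$$n\mathbf K_n(P_\sigma,p)\ge\sum_{t=\ell}^n\mathbb E_{P_\sigma}\int\Big(\sqrt{g_\sigma(y\mid Y_1^{t-1})}-\sqrt{p(y\mid Y_1^{t-1})}\Big)^2\lambda(dy).$$
If the context is $(\xi,B^+)$ and the sign of $p-1$ differs from $\sigma_i$, the integrand is at least $\delta^2/9$. The conditional density of $Y_{t-\ell+1}^{t-1}$ given $Y_1^{t-\ell}$ is at least $c_1$, and every context has $\lambda^{\otimes\ell}$-measure $1/N_\ell$. Hence the $t$-th term is at least $(\delta^2/9)\,c_1\,(|I|/N_\ell)\,e_t(\sigma,p)$. ∎

### A.2 Proof of Theorem 2

We use two facts.

**(i)** If a subset of $\{-1,0,1\}^I$ has fewer than $e^{|I|/8}$ elements, then some $\sigma\in\{-1,1\}^I$ differs from each of them in at least $|I|/4$ coordinates. This follows from Hoeffding's inequality for a uniformly random $\sigma$ and a union bound.

**(ii)** A family of $M$ real polynomials of degree at most $2$ in $k\le M$ variables takes at most $(16eM/k)^k$ sign vectors in $\{-1,0,1\}^M$. This is Warren's theorem, in the form given by Goldberg and Jerrum (1995).

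*Hidden Markov models.* Take $s=D(K)+9$ and $\ell=D(K^2)+20$. Write $i=(u,v)$, where $u$ consists of the $s$ oldest cells and $v$ of the remaining data. The number of values of $u$ is $U=N_s>256K$. Since $(m_j)$ is nondecreasing, the number of values of $v$ is
$$V\ge\frac{N_\ell}{3N_s}\ge\frac{2^{10}}3\,\frac{N_{D(K^2)+1}}{N_{D(K)}}>256K.$$

Consider the matrices $(\operatorname{sign}\langle a_u,b_v\rangle)_{u,v}$ with $a_u,b_v\in\mathbb R^K$. They are the sign vectors of $M=UV=|I|$ quadratic polynomials in $k=K(U+V)\le M/128$ variables. The bound in (ii) is increasing in $k$ on this range, so their number is at most
$$(2048e)^{M/128}<e^{M/8}.$$
Choose $\sigma$ as in (i) for this set of matrices.

Let $\theta\in\mathcal H_K$ and $t\ge\ell$. Generate $W_1^t$ in two stages. First draw $W_1^{t-\ell}$ and, for each of the last $\ell$ positions and each cell available at that position, an independent point from $\lambda$ conditioned on the cell. Then draw $i$ and select the points it indicates.

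Condition on the first stage, and let $r=t-\ell+s$. The word $W_1^r$ then depends only on $u$, and $W_{r+1}^t$ only on $v$. By the Markov property,
$$p_\theta(W_1^t)-p_\theta(W_1^{t-1})=\sum_{x\in[K]}a_u(x)b_v(x),$$
where
$$a_u(x)=p_\theta(W_1^r,X_r=x),\qquad b_v(x)=p_\theta(W_{r+1}^t\mid X_r=x)-p_\theta(W_{r+1}^{t-1}\mid X_r=x).$$
The left-hand side has the same sign as $p_\theta(W_t\mid W_1^{t-1})-1$. By the choice of $\sigma$, we get $e_t(\sigma,p_\theta)\ge1/4$. Lemma 7 gives the first statement.

*Deterministic predictors.* Given $W_1^{t-\ell}$, the vector of signs indexed by $I$ is determined by $x_{t-\ell}$, the map $\varphi$ and the signs of $f-1$. There are at most $K(3K)^{qK}\le(3K)^{2qK}$ possibilities.

Take the smallest $\ell$ such that $q^{\ell-1}>48K\log(3K)$. Then (i) applies and provides $\sigma$ with $e_t\ge1/4$ for every such predictor. Since $\ell\le\log_q(K\log(3K))+8$, Lemma 7 gives the second statement. ∎

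### A.3 Proof of the minimax lower bound (6)

We follow Assouad's method, with $\ell=\ell_n\le\lceil\log_2n\rceil$. Suppose that $\sigma$ and $\sigma'$ differ only at $i=(\xi,B^+,B^-)$. Their kernels differ only after the context $\xi$, which has probability at most $1/(c_1N_{\ell-1})$. After this context, their $\chi^2$-divergence is at most $16\delta^2/m_\ell$. The Kullback-Leibler divergence between their laws on at most $n$ consecutive observations is therefore bounded by
$$2\log(1/c_1)+\frac{16n\delta^2}{c_1N_\ell}\le C,$$
where the first term accounts for the first $\ell-1$ observations.

Fix $t\in[\ell,n]$, the index $i$ and all coordinates of $\sigma$ except $\sigma_i$. The sign of $\hat p(W_t\mid W_1^{t-1})-1$ is a randomized guess of $\sigma_i$, based on the two independent trajectories $Y_1^n$ and $W_1^{t-\ell}$. The two error probabilities of a test between laws at divergence at most $C$ sum to at least $e^{-C}/2$ (Tsybakov, 2009, Lemma 2.6).

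The average of $\mathbb E\,e_t(\sigma,\hat p)$ over $\sigma$ is therefore at least $c$. Since $n-\ell+1\ge n/3$, Lemma 7 gives (6). ∎

## Appendix B. Proof of the risk bound (5)

Fix $P\in\mathcal F$ and omit it from the notation for the losses. For a finite word $w$, let $Z_\theta(w)=\log p^*(w)-\log p_\theta(w)$, with value $0$ on the empty word. Write $Z_\theta=Z_\theta(Y_1^n)$ and $b=3\log n$, and assume that $n\ge\kappa$.

Let $\theta\in S_{K,n}$ with $K\le n$. The entries of $\pi$ and $\mathbf Q$ lie in $[n^{-2},1]$, so $p_\theta(w'\mid w)/p_\theta(w')\in[n^{-2},n^2]$ for all words $w,w'$. The emission densities take values in $[1/n,n]$. Together with (2), this gives
$$|Z_\theta(ww')-Z_\theta(w)-Z_\theta(w')|\le b,\tag{11}$$
$$|Z_\theta(y)|\le b\quad\text{for }y\in\mathcal Y.\tag{12}$$
By (11), the sequence $m\mathbf K_m(\theta)+b$ is subadditive and $m\mathbf K_m(\theta)-b$ is superadditive. Fekete's lemma yields
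$$|m\mathbf K_m(\theta)-m\mathbf K(\theta)|\le b\quad\text{for all }m\ge1.\tag{13}$$
In particular, $\mathbf K(\theta)\le2b$.

### B.1 Deviations for a single parameter

**Lemma 8.** *Let $n\ge n_0$, $K\le n$, $\theta\in S_{K,n}$ and $x\ge1$. With probability at least $1-3e^{-x}$,*
$$Z_\theta\ge-x\qquad\text{and}\qquad n\mathbf K_n(\theta)\le C(Z_\theta^++bx).$$

*Proof.* The first inequality fails with probability at most $e^{-x}$, because $\mathbb E_Pe^{-Z_\theta}=1$.

Set $\zeta=1/(2\kappa^2)$. If $n\mathbf K(\theta)\le240bx/\zeta$, the second inequality follows from (13). Otherwise, let
$$m=\lfloor13b/\mathbf K(\theta)\rfloor+1\le\frac{15b}{\mathbf K(\theta)},\qquad k=\lfloor n/m\rfloor\ge\frac{n\mathbf K(\theta)}{30b}\ge\frac{8x}\zeta.$$

Let $T$ be the first time $t$ at which $Z_\theta(Y_1^t)\ge3b$, and let $F=\{T\le m\}$, viewed as a subset of $\mathcal Y^m$. We first bound $P(F)$ from below, by a stopping argument in the manner of Hoffmann-Jørgensen (1974).

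Let $M=\max_{0\le t\le m}Z_\theta(Y_1^t)$, which is bounded and nonnegative. On $F$, (11) and (12) give $Z_\theta(Y_1^T)\le5b$. Applying (11) again,
$$M\le6b+\mathbf 1_F\max_{0\le t\le m}Z_\theta(Y_{T+1}^{T+t}).$$
Conditioning on the value of $T$ and using (2), we get $\mathbb E_PM\le6b+\kappa P(F)\,\mathbb E_PM$. If $P(F)\le1/(2\kappa)$, then $\mathbb E_PM\le12b$, and (13) gives $m\mathbf K(\theta)\le13b$. This contradicts the choice of $m$, so $P(F)>1/(2\kappa)$.

On the other hand, under the law $P_\theta$ of the model,
$$P_\theta(F)=\sum_{t\le m}\mathbb E_P\big[\mathbf 1_{T=t}\,e^{-Z_\theta(Y_1^t)}\big]\le e^{-3b}.$$

Cut $Y_1^{km}$ into $k$ consecutive words of length $m$. Given the earlier words, each one belongs to $F$ with probability at least $\zeta$ under $P$, and at most $n^2e^{-3b}\le e^{-2b}$ under $P_\theta$. Let $E$ be the event that at least $\zeta k/2$ of these words belong to $F$. Chernoff's bound and a union bound give, for $n\ge n_0$,
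$$P(E^c)\le e^{-\zeta k/8},\qquad P_\theta(E)\le2^ke^{-\zeta bk}\le e^{-\zeta bk/2}.$$
Consequently,
$$P(Z_\theta\le\zeta bk/4)\le P(E^c)+e^{\zeta bk/4}P_\theta(E)\le2e^{-x}.$$
Outside this event, $n\mathbf K(\theta)\le30bk\le120Z_\theta/\zeta$, and (13) concludes the proof. ∎

### B.2 Uniform control and choice of the comparison model

We conclude with a discretization and a union bound, as in Barron and Cover (1991).

A parameter in $S_{K,n}$ is described by at most $3K^2$ numbers in $[n^{-2},n]$. Divide the range of their logarithms into at most $n^2$ intervals of length at most $1/n$, and choose one element of $S_{K,n}$ in each resulting box that meets $S_{K,n}$. This gives at most $n^{6K^2}$ points. Every term of $p_\theta(y_1^n)$ is a product of $2n$ coordinates, so $Z_\theta$ and $n\mathbf K_n(\theta)$ vary by at most $2$ within a box.

Let $t\ge0$ and apply Lemma 8 at these points with $x=7K^2\log n+t$. With probability at least $1-e^{-t}$, for all $K\le n$ and all $\theta\in S_{K,n}$,
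$$Z_\theta\ge-7K^2\log n-t-2,\qquad n\mathbf K_n(\theta)\le C\big(Z_\theta^++K^2(\log n)^2+t\log n\big).\tag{14}$$

Fix $K_0\le n$ and set
$$\Lambda=n\rho^{2D(K_0^2)}+K_0^2(\log n)^2.$$
Let $\theta_0\in\mathcal H_{K_0}$ be given by Theorem 1. Mix its initial distribution and each row of its transition matrix with the uniform distribution, and mix each emission density with $1$, giving weight $1/n$ to the added component. The result $\theta_1$ belongs to $S_{K_0,n}$ and satisfies
$$p_{\theta_1}(y_1^n)\ge(1-1/n)^{2n}p_{\theta_0}(y_1^n)\ge p_{\theta_0}(y_1^n)/16.$$

By (4), Markov's inequality and the definition of the estimator, with probability at least $1-e^{-t}$,
$$Z_{\hat\theta}+\hat K^2(\log n)^2\le Z_{\theta_1}+K_0^2(\log n)^2\le C\Lambda+t.$$
If $\log n\ge14$, combining this with the first inequality in (14) gives
$$Z_{\hat\theta}^++\tfrac12\hat K^2(\log n)^2\le C\Lambda+2t+2.$$
The second inequality in (14), together with (13), now shows that with probability at least $1-2e^{-t}$,
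$$n\mathbf K(\hat\theta)+n\mathbf K_n(\hat\theta)+\hat K^2(\log n)^2\le C(\Lambda+t\log n).$$
Integrating over $t$ bounds the expectation of the left-hand side by $C\Lambda$.

Finally, let $x=n/(\log n)^2$, $\ell=\ell_x-1$ and $K_0=\lceil\sqrt{N_\ell}\rceil$. By the definition of $\ell_x$, we have $N_\ell\le x\rho^{2\ell}$, and in particular $K_0\le n$. Since $D(K_0^2)\ge\ell$ and $K_0^2\le4N_\ell$,
$$\Lambda\le5n\rho^{2\ell}=5\rho^{-2}\,n\,\varepsilon(x).$$
This proves (5). ∎
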